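# On the extra discrete triangle groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** R. Schwartz conjectured that every triple of type A yields infinitely many complex hyperbolic triangle groups that are discrete but not faithful. We show that this is false for $(n_1,\infty,\infty)$ with $5\le n_1\le9$, and true for every other triple with $4\le n_1\le9$.

## 1. Introduction

Let $n_1\le n_2\le n_3$ be integers or $\infty$, and let $C_1,C_2,C_3$ be complex geodesics of $\mathbb H^2_{\mathbb C}$ such that $C_i$ makes the angle $\pi/n_i$ with $C_{i+1}$. The involutions $I_i$ fixing the $C_i$ define a representation $\rho_t$ of the abstract $(n_1,n_2,n_3)$ reflection group. It depends on one real parameter $t\ge-1$ (see Section 2). Put
$$W_A:=I_3I_2I_1I_2,\qquad W_B:=I_1I_2I_3 .$$
The triple has *type A* if $W_A$ turns elliptic earlier than $W_B$ as $t$ grows. We call a parameter $t$ *extra* if $\rho_t$ is not injective and has infinite discrete image.

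**1.1. Conjecture** [Sch1, Conjecture 5.3, first part]. *A triple of type A has an infinite sequence of extra parameters.*

All triples with $4\le n_1\le9$ have type A by [Gro]; see also [Wan] and, for infinite entries, [LP1, Theorem 1.3]. We decide the conjecture for each of them.

**1.2. Theorem.** *The triple $(n_1,\infty,\infty)$ has no extra parameter if $n_1=5,7,8,9$, and at most one if $n_1=6$. In particular, Conjecture 1.1 is false.*

**1.3. Theorem.** *Let $4\le n_1\le9$, and assume that $n_2<\infty$ or $n_1=4$. For every sufficiently large integer $n$, the parameter at which $I_2C_1$ and $C_3$ meet at the angle $\pi/n$ is extra.*

We do not treat $n_1=3$ or the triples of type A with $10\le n_1\le13$, and we give no explicit bound on $n$.

One of our estimates resembles the method of [Gro]. There the trace of $W_B$ is located at the moment when $W_A$ is parabolic, Goldman's deltoid is replaced by straight lines, and the problem reduces to polynomial inequalities in the $\cos(\pi/n_i)$ that are checked at extreme values. We test the same trace against circles. This controls the relative position of all Dirichlet half-spaces around the point $C_1\cap C_2$, and the control persists when $W_A$ becomes elliptic of large order. As in [Gro], the symbols $\prec$ and $\succ$ mark inequalities that use approximate values of trigonometric functions. No other numerical work is involved.

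Extra parameters were discovered for $(4,4,\infty)$ in [W-G] and for $(4,4,4)$ in [Sch2]. Further examples appear in [Der], [Par] and [KPT]. Recent work [LP1], [LP2] gives normal forms and studies discreteness when $W_B$ is elliptic, whereas our groups have $W_B$ loxodromic. Several of our tools have precedents.

- Passing from a parabolic element to nearby elliptic ones is the idea of horotube surgery [Sch3].
- Dirichlet domains centred at a vertex of the triangle are used in [Der] and [PWX].
- Galois conjugation is used to rule out discreteness in [Par] and [Pra].
- Separation by positivity of Hermitian forms is used in [GPr].
- Discrete embeddings of $(n,\infty,\infty)$-groups are studied in [XZ].

## 2. Preliminaries

**2.1. Basic background.** We follow [Gol]. Let $V$ be a complex vector space with a Hermitian form of signature $+,+,-$, linear in the first argument. Let $B=\mathbb H^2_{\mathbb C}$ be the ball of negative points and $\overline B$ its closure. Unless stated otherwise, points $y\in B$ are represented with $\langle y,y\rangle=-1$.

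A vector $v$ with $\langle v,v\rangle=1$ defines the reflection $I_v:x\mapsto x-2\langle x,v\rangle v$, with mirror $v^\perp$. Two distinct mirrors meet in $B$, meet at one ideal point, or are disjoint according as $|\langle v,v'\rangle|$ is $<1$, $=1$ or $>1$. In the first case $|\langle v,v'\rangle|$ is the cosine of the angle, and $I_vI_{v'}$ rotates by twice this angle.

For $z\in\overline B$ and $y\in B$ put $F(y):=|\langle z,y\rangle|^2$. When $z\in B$, this increases with the distance from $z$ to $y$.

**2.2. The mirrors through a vertex.** Always $4\le n_1\le9$. Put
$$\gamma:=\pi/n_1,\qquad c:=\cos2\gamma,\qquad r_i:=\cos(\pi/n_i).$$
As in [Gro], choose unit polar vectors $p_i$ of the $C_i$ with
$$\langle p_1,p_2\rangle=r_1,\qquad\langle p_2,p_3\rangle=r_2,\qquad\langle p_3,p_1\rangle=r_3\varepsilon,\qquad|\varepsilon|=1,$$
and set $t:=\operatorname{Re}\varepsilon$.

The point $o:=C_1\cap C_2$ is fixed by the dihedral group $D:=\langle I_1,I_2\rangle$. Its reflections $J_k$, $k\in\mathbb Z/n_1$, have polar vectors $e_k$ with $e_{-1}=p_1$, $e_0=p_2$ and $\langle e_k,e_l\rangle=\cos(k-l)\gamma$. Put $G:=J_1J_0$, so that $J_kJ_l=G^{k-l}$. Write $u:=p_3$ and normalize $o$ so that $s:=\langle o,u\rangle>0$.

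The numbers $X_k:=|\langle u,e_k\rangle|^2$ satisfy
$$X_{-1}=r_3^2,\qquad X_0=r_2^2,\qquad X_1=4r_1^2r_2^2-4r_1r_2r_3t+r_3^2 .$$
As a function of $k$, $X_k$ is a sinusoid of period $n_1$ with mean $(1+s^2)/2$. Hence
$$X_{k+1}+X_{k-1}-2cX_k=2(1+s^2)\sin^2\gamma,\qquad X_{k+2}-X_{k-1}=(1+2c)(X_{k+1}-X_k).\tag{2.2.1}$$
In particular, $X_{-2}=X_1$ for all $t$ if $n_2=n_3$.

Let $t_n$ be the parameter at which $X_1=\cos^2(\pi/n)$, for $n\le\infty$. The isometry $W_A=I_3J_1$ is parabolic at $t_\infty$ and has order $n$ at $t_n$.

**2.2.2. Lemma.** *Let $t=t_\infty$ and $k\not\equiv0,-1$. Then $X_k\ge1$. If $n_2<\infty$ or $n_1=4$, equality holds exactly when $k\equiv1$, or when $k\equiv-2$ and $n_2=n_3$.*

**Proof.** If $n_2=\infty$, all $X_k$ equal $1$. Otherwise $X_0<1=X_1$, and (2.2.1) gives $X_{-1}\le1\le X_{-2}$, with $X_{-2}=1$ only if $n_2=n_3$. So the sinusoid takes the value $1$ at $k=1$ and at a point of $[-2,-1]$. It takes that value nowhere else in the period. ∎

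**2.3. The trace of $W_B$.** Put $\zeta_k:=1-\langle G^ku,u\rangle$. Up to complex conjugation,
$$\zeta_1=2(r_2^2+r_3^2)-4r_1r_2r_3\varepsilon=\tfrac12\,(3-4r_1^2-\tau),$$
where $\tau$ is the trace of $W_B$ in $\operatorname{SU}V$ [Gro, (2.3.3)]. Eliminating $t$ gives
$$\operatorname{Re}\zeta_1=X_1+X_{-1}-2cX_0,\qquad|\zeta_1|^2=4(X_0+X_{-1})(X_0+X_1)-16r_1^2X_0^2.\tag{2.3.1}$$
Decomposing $u$ into eigenvectors of $G$ gives
$$\operatorname{Re}\zeta_k=2(1+s^2)\sin^2k\gamma,\qquad\operatorname{Im}\zeta_k=\beta_0\sin2k\gamma,\qquad|\beta_0|\le1+s^2.\tag{2.3.2}$$

Define
$$h:=(1-r_1^2)\min\{4,\,1+4r_1^2\},\qquad\varrho:=\min\Big\{2,\ \frac{4r_1^2(1+2r_1^2)}{1+4r_1^2}\Big\},\qquad\eta:=\sqrt{h(2\varrho-h)} .$$
Their approximate values are as follows.

| $n_1$ | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|
| $h$ | 1.5 | 1.25 | 1 | 0.7530 | 0.5858 | 0.4679 |
| $\varrho$ | 1.3333 | 1.6708 | 1.875 | 2 | 2 | 2 |
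| $\eta^2$ | 1.75 | 2.6146 | 2.75 | 2.4450 | 2 | 1.6527 |

**2.3.3. Lemma.** *Suppose that $t=t_\infty$, or that $n_2=n_3=\infty$ and $t\le t_\infty$. Then, for $k\not\equiv0$,*
$$\operatorname{Re}\zeta_k\ge h,\qquad|\zeta_k|^2\ge2\varrho\operatorname{Re}\zeta_k .$$
*If $t=t_\infty$, then also $|\operatorname{Im}\zeta_1|\ge\eta$. If moreover $n_1=4$ and $n_2\ge5$, then $|\operatorname{Im}\zeta_1|\succ1.58$.*

**Proof.** By (2.3.2), both $\operatorname{Re}\zeta_k$ and $|\zeta_k|^2/\operatorname{Re}\zeta_k$ are nondecreasing in $\sin^2k\gamma$. So we may take $k=1$.

If $n_2=n_3=\infty$ and $X_1\ge1$, then (2.3.1) gives $\operatorname{Re}\zeta_1\ge4(1-r_1^2)$ and $|\zeta_1|^2=4\operatorname{Re}\zeta_1+4(X_1-1)$. Both claims follow.

Now let $X_1=1$, and write $a:=X_0$, $b:=X_{-1}$, so that $r_1^2\le a\le b\le1$. Both $\operatorname{Re}\zeta_1$ and $|\zeta_1|^2-2\varrho\operatorname{Re}\zeta_1$ increase with $b$. For $b=a$, both are concave in $a$. It therefore suffices to check $a=b=r_1^2$ and $a=b=1$, and these two cases give the definitions of $h$ and $\varrho$.

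For $n_1\ge5$ we have $h\le\operatorname{Re}\zeta_1\le2\prec2\varrho-h$. Hence $(\operatorname{Im}\zeta_1)^2\ge\operatorname{Re}\zeta_1(2\varrho-\operatorname{Re}\zeta_1)\ge\eta^2$. For $n_1=4$,
$$(\operatorname{Im}\zeta_1)^2=4a+4a(b-a)-(1-b)^2\ge4a-(1-a)^2,$$
which gives both remaining bounds. ∎

The Gram determinant of the $p_i$ equals $\sin^2\gamma-\frac12(X_1+X_{-1}-2cX_0)$. The estimate just made shows that it is negative when $X_1=1$, because $h>2\sin^2\gamma$. Also $|2r_1r_2-r_3|<1<2r_1r_2+r_3$. So $t_\infty$ is an interior parameter, and $t_n$ exists for large $n$.

**2.4. Polygons.** A point $y$ is *low at $z$* if $F(y)\le F(o)$, and *strictly low* if $F(y)<F(o)$. Put $o_1:=I_3o$. The $2n_1$ points $do_1$, $d\in D$, are the *near points*. Such a point is *even* if $d$ is a rotation and *odd* otherwise.

Suppose that $X_k=\cos^2\delta$, where $\delta=\pi/m$ and $n_1\le m<\infty$. The mirrors of the dihedral group $\langle J_k,I_3\rangle$ pass through one point $q$. Their polar vectors are
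$$u_j:=\lambda_ju+\mu_jJ_ku,\qquad\lambda_j:=\frac{\sin(j+1)\delta}{\sin2\delta},\qquad\mu_j:=\frac{\sin(j-1)\delta}{\sin2\delta}.$$
Here $u_0$ is proportional to $e_k$, $u_1=u$, and
$$\langle o,u_j\rangle=sL_j,\qquad L_j:=\lambda_j+\mu_j=\frac{\sin j\delta}{\sin\delta}.$$

The points $o_j:=I_{u_j}o$, $j\in\mathbb Z/m$, form the *polygon* $\Pi_k$. We have $J_ko_j=o_{-j}$ and $I_3o_j=o_{1-j}$, and $o_1$ lies on $u_2^\perp$. The polygon contains two near points, $o_1$ and $o_{m-1}=J_ko_1$. The $o_j$ with $2\le j\le m-2$ are its *far points*. For these $j$,
$$\lambda_j,\mu_j\ge\frac1{2\cos\delta},\qquad|\lambda_j-\mu_j|\le1,\qquad\frac13\le\frac{\lambda_j}{\mu_j}\le3,\qquad L_j\ge2\cos\delta\ge2r_1,$$
$$\mu_j\ge1\ \text{ if }j\ge3,\qquad\mu_j\ge2r_1-\frac1{2r_1}\ \text{ if }j\ge4.\tag{2.4.1}$$

The *old polygons* are the $D$-images of $\Pi_0$ (if $n_2<\infty$) and of $\Pi_{-1}$ (if $n_3<\infty$). An old polygon is *hidden at $z$* if one of its far points is low and neither of its near points is strictly low.

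Let $n_1=n_2=n_3$ and $\{k,l\}=\{0,-1\}$. By (4.4.1) below, the vector $u_2$ of $\Pi_k$ satisfies $|\langle u_2,e_l\rangle|^2=X_1$. So at $t_\infty$ the mirrors $u_2^\perp$ and $e_l^\perp$ share an ideal point. The $D$-images of these points are called *special*. Other triples have no special points.

## 3. Proof of the theorems

This section relies on the separation lemmas proved in Section 4. The first proposition contains Theorem 1.2.

**3.1. Proposition.** *Let $5\le n_1\le9$ and $n_2=n_3=\infty$. If $t\le t_\infty$, then $\rho_t$ is injective. If $t>t_\infty$ and $\rho_t$ has discrete image, then $n_1=6$ and $X_1=3/4$.*

**Proof.** Since $X_0=X_{-1}=1$,
$$X_k-1=(X_1-1)\,\frac{\sin k\gamma\,\sin(k+1)\gamma}{\sin\gamma\,\sin2\gamma}.$$

Let $t\le t_\infty$. Then all $X_k\ge1$, and by Lemma 4.3 no two near points are low at the same point of $B$. Let $U\subset B$ be the set where $o_1$ is strictly low. Then $I_3dU\subset U$ for $1\ne d\in D$. Hence every reduced word of $D*\langle I_3\rangle$ that involves $I_3$ sends $o$ into $DU$, which does not contain $o$. So $\rho_t$ is injective.

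Let $t>t_\infty$. Then $X_1=\cos^2\theta_1$ and $X_2=\cos^2\theta_2$, where
$$\sin^2\theta_2=(1+2c)\sin^2\theta_1\ne0 .$$
If the image is discrete, the elliptic elements $I_3J_1$ and $I_3J_2$ have finite order, so $\theta_1,\theta_2\in\mathbb Q\pi$. All Galois conjugates of $\sin^2\theta_1$ and $\sin^2\theta_2$ then lie in $(0,1]$. Thus all conjugates of $1+2c$ are positive. But for $n_1=5,7,8,9$, this number is conjugate respectively to the negative numbers
$$1+2\cos\tfrac{4\pi}5,\qquad1+2\cos\tfrac{6\pi}7,\qquad1-\sqrt2,\qquad1+2\cos\tfrac{8\pi}9 .$$

So $n_1=6$ and $1+2c=2$. All conjugates of the algebraic integer $1-4\sin^2\theta_1$ now lie in $[-1,1)$, so it equals $0$ or $-1$. This means $X_1=3/4$ or $X_1=1/2$. The second value is excluded because $X_1\ge(\sqrt3-1)^2$. ∎

**3.2. Cells.** From now on the triple is as in Theorem 1.3, and $\Gamma$ is the image of $\rho_{t_n}$ for a large finite $n$. We let $u$ depend continuously on $t$, with $o$ and the $e_k$ fixed. By Lemma 2.2.2, each $X_k$ that is less than $1$ either defines an old polygon or equals $\cos^2(\pi/n)$. In the second case we call $\Pi_k$ *new*.

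A *vertex* is a coset $gD\in\Gamma/D$. We denote it by its position $go$, without assuming that distinct vertices have distinct positions. The *cells* are the $\Gamma$-translates of the following finite sets of vertices:

- the old polygons;
- the new polygons;
- if $n_1=n_2=n_3$, the *exceptional* cells, one for each ordering $\{k,l\}=\{0,-1\}$. Such a cell is the union of the orbits of $o$ and $o_1$ under the dihedral group $\langle J_l,I_3J_kI_3\rangle$ of order $2n$.

The reflection $I_3$ swaps the two exceptional cells. So the cells containing $o$ are the $D$-images of those listed. Two distinct vertices are *neighbours* if they lie in a common cell. The near points and the far points of old polygons are the *principal* neighbours of $o$.

A *new cell* $Z$ is a $D$-image of a new polygon or of an exceptional cell. Its dihedral group is generated by reflections $I_{w_0},I_{w_1}$ with $o\in w_0^\perp$ and $\langle w_0,w_1\rangle=\cos(\pi/n)$. The mirrors of this group have polar vectors
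$$w_j:=\cos\frac{j\pi}n\,w_0+\frac{\sin(j\pi/n)}{\sin(\pi/n)}\Big(w_1-\cos\frac\pi n\,w_0\Big),\qquad|j|\le n/2 .$$
The vertices of $Z$ are the $y_{2j}:=I_{w_j}o$. If $Z$ is exceptional, there are also the $y_{2j-1}:=I_{w_j}y_1$, where $y_1\in w_1^\perp$ is a near point.

The vertices $y_{\pm2}$, and $y_{\pm1}$ when present, are principal. The other vertices $y_i\neq o$ are called *remote*. At $t_\infty$ the vector $\xi_Z:=w_1-w_0$ is isotropic, and we call it the *cusp* of $Z$. The special points are the cusps of the exceptional cells.

**3.3. Lemma.** *Let $n\to\infty$ along a sequence, and let $z_n\to z\in\overline B$ with $z\ne\xi_Z$. Suppose that, for each $n$, some remote vertex of $Z$ is low at $z_n$. Then, at $t_\infty$, some principal vertex of $Z$ is strictly low at $z$.*

**Proof.** Write $\xi=\xi_Z$, and write the remote vertex as $I_{w_j}y$ with $y\in\{o,y_1\}$. If $|j|\to\infty$ along a subsequence, then this vector divided by $\sin^2(j\pi/n)/\sin^2(\pi/n)$ tends to $-2\langle y,\xi\rangle\xi\ne0$. Since $F$ is bounded on these vertices, we get $\langle z,\xi\rangle=0$, which is excluded. So we may assume that a fixed remote vertex $y_i$ is low at $z$ for $t=t_\infty$, where $w_j=w_0+j\xi$.

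We claim that $j\mapsto F(y_{2j})$ is strictly convex. Rescale $z$ and $o$ so that $\langle z,\xi\rangle=\langle o,\xi\rangle=1$, and put $x:=\langle z,w_0\rangle$. Then $z-o\in\mathbb Cw_0+\mathbb C\xi$ has square norm $|x|^2$, so $2\operatorname{Re}\langle z,o\rangle<-|x|^2$. Now
$$-\langle z,y_{2j}\rangle=2j^2+2jx-\langle z,o\rangle$$
has positive, strictly convex real part and affine imaginary part. This proves the claim. The same argument applies to $j\mapsto F(y_{2j-1})$.

If $i$ is even, convexity shows that $y_2$ or $y_{-2}$ is strictly low. If $i$ is odd, we may assume that $i\ge3$ and that $y_1$ is not strictly low. Then $F(y_i)\le F(y_1)$, so $F(y_3)\le F(y_1)$ by convexity.

Apply Lemma 4.2 to the points $y_1\in w_1^\perp$ and $y_2\in w_2^\perp$. Its hypotheses hold because $I_{w_1}$ carries this configuration to $y_1\in w_1^\perp$, $o\in w_0^\perp$, for which they are verified in the proof of Lemma 4.5. We obtain $F(o)>F(y_2)$. ∎

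**3.4. Lemma.** *Let $t=t_\infty$ and $z=\xi_Z$. The low principal neighbours are exactly the principal vertices of $Z$, and none of them is strictly low. Consequently, distinct new cells have distinct cusps.*

**Proof.** The reflections $I_{w_j}$ fix $\xi_Z$, so $F(y_{\pm2})=F(o)$. If $Z$ is exceptional, then also $F(y_{-1})=F(y_1)=F(o)$, by (4.5.1). Thus $Z$ contains two low near points of opposite parity. By Lemma 4.3 there are no others. In particular, every old polygon with a low far point is hidden.

Suppose $Z$ is a polygon. No old polygon contains both low near points, and $z$ is not special, since the low near points at a special point lie in a common old polygon. By Lemma 4.5, no far point is low.

Suppose $Z$ is the exceptional cell given by $(k,l)$. Then $\Pi_k$ is hidden. By Lemma 4.6, every hidden polygon is a $D$-image of $\Pi_k$, so it does not contain both $o_1$ and $J_lo_1$. By Lemma 4.5, its low far point comes next to a low near point in the polygon. That far point is therefore $o_2$ or $J_lo_2$.

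Finally, a new cell is determined by its two near points. ∎

**3.5. Lemma.** *The following holds for all large $n$ and all $z\in B$. Let $y$ be a neighbour of $o$ with $F(y)=F(o)$, and suppose that no cell containing $o$ and $y$ has a strictly low vertex. Then all low neighbours of $o$ lie in one cell containing $o$.*

**Proof.** Suppose the statement fails at points $z_n\to z\in\overline B$, with $n\to\infty$.

If $z=\xi_Z$, then by Lemmas 3.3 and 3.4 all neighbours that are low at $z_n$ lie in $Z$ for large $n$. This is a contradiction. So $z$ is not the cusp of a new cell, and in particular it is not special.

Consider the following three conditions.

1. Two near points of the same parity are low.
2. An old polygon is hidden, and a near point outside it is low.
3. Two old polygons are hidden.

They are closed in the point and the parameter, and by Lemmas 4.3, 4.5 and 4.6 none holds at $(z,t_\infty)$. So none holds at $(z_n,t_n)$ for large $n$. By Lemma 3.3, a new cell with a low remote vertex has a strictly low principal vertex. Hence $y$ is principal. It now suffices to show that the low principal neighbours lie in one cell and that none is strictly low.

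Suppose $y$ is a far point. Its polygon is hidden, so it contains all low near points, and none of these is strictly low. Any other old polygon with a low far point would also be hidden, which is impossible. So the claim holds.

Suppose $y$ is a near point. At most one other near point is low, and by Lemma 4.3 it lies in a polygon with $y$. So no near point is strictly low. An old polygon with a low far point is then hidden. It is therefore unique and contains all low near points, including $y$. By hypothesis it has no strictly low vertex. ∎

**3.6. Proposition.** *For all large $n$, the group $\Gamma$ is discrete.*

**Proof.** We use the covering argument behind Poincaré's polyhedron theorem. Call a vertex a *minimum* for $z\in B$ if none of its neighbours is strictly closer to $z$.

Let $y$ be a minimum, and let $y'$ be a neighbour at the same distance from $z$. Apply Lemma 3.5, translated to $y'$. It shows that every neighbour of $y'$ that is not farther from $z$ lies in a cell with $y$. Hence $y'$ is also a minimum. It follows that the minima for $z$ fall into finite *classes* of equidistant, pairwise neighbouring vertices, and that every other neighbour of a class is strictly farther from $z$.

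Let $M$ be the set of pairs $(z,T)$, where $T$ is a class for $z$. For $z'$ near $z$, the vertices of $T$ closest to $z'$ form a class for $z'$. These local sections make $M$ a Hausdorff manifold and $M\to B$ a local homeomorphism. Give $M$ the metric pulled back from $B$.

The set $P$ of points for which $o$ is a minimum is closed and star-shaped about $o$. It lifts continuously to $M$, and the $\Gamma$-translates of this lift cover $M$. The distance from $z$ to $T$ is a $1$-Lipschitz function on $M$, and its sublevel sets are compact modulo $\Gamma$. So $M$ is complete and $M\to B$ is a covering.

Every principal neighbour is at least as far from $o$ as $o_1$ is, because $L_j\ge1$. So no principal neighbour is strictly low at $o$ or at the midpoint of $[o,o_1]$. By Lemma 3.3, no remote vertex is low at either point for large $n$. The midpoint therefore belongs to $P$, and its class contains both $o$ and $o_1$. Since $D$ and $I_3$ generate $\Gamma$, the manifold $M$ is connected.

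Thus $M\to B$ is bijective, and each point of $B$ has exactly one class of minima. For points near $o$, this class consists of the coset $D$ alone. But $gD$ is a minimum for the point $go$. Hence $go$ is close to $o$ only when $g\in D$. ∎

The element $W_A$ has infinite order in the abstract group, since it is hyperbolic at $t=-1$. So $\rho_{t_n}$ is not injective. Its image is infinite, since a finite group would fix a point of $B$ lying on all three $C_i$. This proves Theorem 1.3.

## 4. Separating half-spaces

**4.1. Lemma.** *Let $v_1,v_2$ be unit vectors with $s_i:=\langle o,v_i\rangle>0$. Put*
$$\kappa:=-\langle v_1,v_2\rangle,\qquad R:=\operatorname{Re}\kappa,\qquad\Sigma:=\frac{s_1}{s_2}+\frac{s_2}{s_1}.$$
*The points $y_i:=I_{v_i}o$ are not both low at any $z\in\overline B$ in either of the following cases.*

**(1)** $(1-R)(R+\Sigma)<(\operatorname{Im}\kappa)^2$. *This includes the case $R>1$.*

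**(2)** $s_1=s_2=s$, $\ |1+\kappa|^2\ge4(1+R)$ *and* $72(1+R)>17s^2+16$.

*If $\kappa=1$, they are not both low at any $z\in B$.*

**Proof.** For $\nu_1,\nu_2>0$ consider the Hermitian form
$$\Phi(z):=\langle z,z\rangle+\nu_1\big(F(y_1)-F(o)\big)+\nu_2\big(F(y_2)-F(o)\big).$$
It is $\le0$ at any $z\in\overline B$ where both points are low, and it is positive definite on $o^\perp$. Let $\Delta$ be the ratio of its determinant to that of $\langle-,-\rangle$. Then $\Phi$ is positive definite if $\Delta<0$, and semidefinite if $\Delta=0$.

Put $K_i:=-\langle y_i,o\rangle=1+2s_i^2$ and $N:=-\langle y_1,y_2\rangle=1+2s_1^2+2s_2^2+4s_1s_2\kappa$. With $\nu:=\nu_1+\nu_2$,
$$\Delta=1+\nu_1\nu_2(1-|N|^2)+\nu\sum_i\nu_i(K_i^2-1)+\nu\nu_1\nu_2\big(1+2K_1K_2\operatorname{Re}N-K_1^2-K_2^2-|N|^2\big).$$

For $\nu_i=1/\big(2s_i(s_1+s_2)\big)$ this becomes
$$\Delta=-\frac{2(1+2s_1s_2)}{(s_1+s_2)^2}\Big(|\kappa|^2-1-\omega(1-R)\Big),\qquad\omega:=1+\frac{2(s_1-s_2)^2}{1+2s_1s_2}\le\Sigma-1 .$$
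This is negative if $R>1$, and zero if $\kappa=1$. If $R\le1$, the bracket is at least
$$E:=|\kappa|^2-1-(\Sigma-1)(1-R)=(\operatorname{Im}\kappa)^2-(1-R)(R+\Sigma).$$
This proves (1) and the last statement.

For (2), take $\nu_1=\nu_2=1/s^2$. Then
$$s^2\Delta=17s^2+16+(64s^2+56)(1+R)-(16s^2+32)|1+\kappa|^2\le17s^2+16-72(1+R).\qquad∎$$

**4.2. Lemma.** *Let $v^\perp$ and $v'^\perp$ be mirrors that do not meet in $B$. Let $y\in v^\perp$ and $y'\in v'^\perp$ be points of $B$, and put $\sigma:=|\langle y',v\rangle|$, $\sigma':=|\langle y,v'\rangle|$. Suppose that*
$$|\langle y,y'\rangle|^2<(1+2\sigma^2)(1+2\sigma'^2).$$
*If $F(I_vy')\le F(y')$ and $F(I_{v'}y)\le F(y)$ at some $z\in\overline B$, then $z$ lies on both mirrors.*

**Proof.** Rescale $y,y'$ so that $\langle y',v\rangle=\langle y,v'\rangle=1$. Put $x:=\langle z,v\rangle$, $x':=\langle z,v'\rangle$ and $w:=xy'+x'y$. Adding the two assumed inequalities gives
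$$|x|^2+|x'|^2\le\operatorname{Re}\langle w,z\rangle .$$
The vector $z-w$ is orthogonal to $v$ and $v'$, so it is not negative. Hence $2\operatorname{Re}\langle w,z\rangle\le\langle w,w\rangle$. It follows that
$$(2+\sigma^{-2})|x|^2+(2+\sigma'^{-2})|x'|^2\le2\operatorname{Re}\big(x\overline{x'}\langle y',y\rangle\big).$$
After the rescaling, the hypothesis reads $|\langle y',y\rangle|^2<(2+\sigma^{-2})(2+\sigma'^{-2})$. So $x=x'=0$. ∎

**4.3. Lemma.** *Under the hypotheses of Lemma 2.3.3, two near points of the same parity are never both low on $\overline B$. For any $t$, if $X_k\ge1$, then $o_1$ and $J_ko_1$ are never both low on $B$.*

**Proof.** For $o_1$ and $J_ko_1$ we have $\kappa=2X_k-1$, and Lemma 4.1 applies.

For $o_1$ and $G^ko_1$ we have $\kappa=\overline{\zeta_k}-1$. Put $H:=\operatorname{Re}\zeta_k$. Condition 4.1 (1) reads $|\zeta_k|^2-H>2$, so it holds whenever $(2\varrho-1)H>2$. For $n_1\le7$ we have $(2\varrho-1)h\succ2.25$.

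For $n_1=8,9$ we have $\varrho=2$ and $H\ge2(1+s^2)\sin^2\frac\pi9$. If $s^2\ge2$, then $3H\succ2.1$. If $s^2\le2$, then $72H\succ16.84(1+s^2)>17s^2+16$, and 4.1 (2) applies. ∎

In the remaining lemmas $t=t_\infty$, $\Pi_k$ is an old polygon with the notation of 2.4, and $2\le j\le m-2$.

**4.4. Lemma.** *If $l\not\equiv k$, then $|\langle u_j,e_l\rangle|\ge1$. In case of equality, the common point of the two mirrors is special.*

**Proof.** Put $\psi:=(l-k)\gamma$. Choose the phase of $e_k$ so that $u_0=e_k$, multiply $e_l$ by the same phase, and put $w:=\langle u,e_l\rangle$. Then
$$|\langle u_2,e_l\rangle|=|2w\cos\delta-\cos\psi|,\qquad X_{2l-k}=|2w\cos\psi-\cos\delta|^2 .$$
Hence, for all $t$,
$$|\langle u_2,e_l\rangle|^2=X_{2l-k}+(\cos^2\delta-\cos^2\psi)(4X_l-1).\tag{4.4.1}$$

Suppose $X_{2l-k}<1$. Then $2(l-k)\equiv0,\pm1$, so $|\cos\psi|\le\sin\frac\pi{10}$ and $l\not\equiv0,-1$. The right side of (4.4.1) is at least $\frac12+3(\frac12-\sin^2\frac\pi{10})>1$.

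Suppose $X_{2l-k}\ge1$. The right side is at least $1$, with equality only if $m=n_1$, $l\equiv k\pm1$ and $X_{k\pm2}=1$. By Lemma 2.2.2, this forces $n_1=n_2=n_3$, and either $\{k,l\}=\{0,-1\}$ or $n_1=4$. If $n_1=4$, the reflection $J_k$ preserves $u_2^\perp$ and swaps $e_{k+1}^\perp$ with $e_{k-1}^\perp$. So the common point is special in both cases.

Applying $J_k$ settles $j=m-2$. Finally, $|\langle u_j,e_l\rangle|^2$ is a sinusoid in $j$ of period $m$, and it is less than $1$ at $j=0$. So it exceeds $1$ for $2<j<m-2$. ∎

Every near point outside $\Pi_k$ has the form $J_lo_1$ with $l\not\equiv k$, after applying $J_k$ if necessary.

**4.5. Lemma.** *Let $l\not\equiv k$, and suppose that $o_j$ and $J_lo_1$ are both low at $z\in\overline B$. Then $j=2$. If moreover $o_1$ is not strictly low, then $\{k,l\}=\{0,-1\}$, $F(o_1)=F(o)$, and $z$ is the special point $u_2^\perp\cap e_l^\perp$.*

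**Proof.** Let $j\ge3$, and omit the index $j$. We check 4.1 (1) for $u_j$ and $J_lu$. Here $\Sigma=L+1/L$ and
$$\kappa=\lambda\theta+\mu(\zeta-1),\qquad\theta:=2X_l-1\ge c\ge0,\qquad\zeta:=\zeta_{l-k}.$$

*The case $n_1=4$.* Since $m\ge5$, we have $\operatorname{Re}\zeta_1=1+r_3^2\succ1.654$. If $l-k\equiv2$, then $R>1$. Otherwise $(\operatorname{Im}\kappa)^2\ge1.75$ and $R\ge0.654\mu$. We may assume $R\le1$. Then $L\le2\mu+1$ and $\mu\ge1$ give
$$(1-R)(R+\Sigma)\le(1-0.654\mu)(2\mu+\tfrac73)<1.5 .$$

*The case $n_1\ge5$.* Put $H:=\operatorname{Re}\zeta$. By Lemma 2.3.3,
$$|\kappa|^2\ge(\lambda\theta-\mu)^2+2\mu H\big(\lambda\theta+(\varrho-1)\mu\big).$$
The resulting lower bound for the quantity $E$ in the proof of Lemma 4.1 increases with $H$. Taking $H=h$ gives
$$E\ge\mu^2\eta^2-(1-R')(R'+\Sigma),\qquad R':=\lambda\theta+\mu(h-1).$$
Now $R'\ge R_0:=\lambda c+\mu(h-1)\succ-0.28\mu$, while $\Sigma-1\ge3L/4\ge\mu$. The function $(1-x)(x+\Sigma)$ decreases for $2x\ge1-\Sigma$. So it is enough to show that
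$$(1-R_0)(R_0+\Sigma)<\mu^2\eta^2 .$$

The inequality $4xy\le(x+y)^2$, with $x=(1+c)(1-R_0)$ and $y=c(R_0+\Sigma)$, gives
$$4c(1+c)(1-R_0)(R_0+\Sigma)\le\big(1+c+c/L+\mu(1+c-h)\big)^2 .$$
Since $L\ge2r_1$ and $1+c-h>0$, we are done when
$$\mu>\mu_*:=\frac{1+c+c/(2r_1)}{2\eta\sqrt{c(1+c)}-(1+c-h)} .$$
For $n_1=5,6,7,8,9$ respectively, $\mu_*\prec0.76,\ 0.76,\ 0.87,\ 1.06,\ 1.29$. By (2.4.1), $\mu\ge1$ always, and $\mu\succ1.3$ when $j\ge4$ and $n_1=8,9$.

There remains $j=3$ with $n_1=8,9$. Then $\mu=1$, $\lambda=2\cos2\delta\ge2c$ and $\Sigma\le10/3$. We may assume $R_0\le1$, so that
$$(1-R_0)(R_0+\Sigma)\le\tfrac{13}3(2-2c^2-h).$$
This is $\prec1.8<\eta^2$ for $n_1=8$, and $\prec1.56\prec\eta^2$ for $n_1=9$. So $j\ge3$ is impossible.

*The case $j=2$.* Apply Lemma 4.2 to $o\in e_l^\perp$ and $o_1\in u_2^\perp$. The mirrors do not meet in $B$ by Lemma 4.4. Moreover
$$\sigma=2s\sqrt{X_l}\ge\sqrt2\,s,\qquad\sigma'=2s\sqrt{X_k}\ge\sqrt2\,s,\qquad|\langle o,o_1\rangle|=1+2s^2,$$
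so the hypothesis of that lemma holds. If $o_1$ is not strictly low, then $F(J_lo_1)\le F(o_1)$ and $F(o_2)\le F(o)$. Hence $z$ lies on both mirrors, and it is special.

At this point $F(o_1)=F(J_lo_1)$, so $F(o_1)=F(o)$. The point $z$ is the difference of suitably chosen unit polar vectors of the two mirrors. Therefore
$$F(o_1)/F(o)=\sigma^2/\sigma'^2=X_l/X_k.\tag{4.5.1}$$
So $X_l=X_k<1$, that is, $\{k,l\}=\{0,-1\}$. ∎

**4.6. Lemma.** *If two distinct old polygons are hidden at $z\in\overline B$, then one is a $D$-image of the other and $z$ is special.*

**Proof.** *Polygons in the same $D$-orbit.* We may take them to be $\Pi_k$ and $J_l\Pi_k$, with $F(J_lq)\le F(q)$ and $o_j$ low. Put $S:=s/\sin\delta$. Then
$$|\langle o,q\rangle|^2=1+S^2,\qquad|\langle q,e_l\rangle|\ge S\sin\gamma,\qquad\langle o,u_j\rangle\ge2sr_1 .$$
Lemma 2.3.3 and (2.3.2) give $s^2\ge1/2$, and $s^2\ge1$ when $n_1\ge6$. Hence $4s^2\sin^22\gamma\succ1.6$. So Lemma 4.2 applies to $o\in e_l^\perp$ and $q\in u_j^\perp$. By Lemma 4.4, $z$ is special.

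*Polygons in different orbits.* We may take them to be $\Pi_0$ and $G^i\Pi_{-1}$. Primes refer to $\Pi_{-1}$. Suppose $o_j$ and $G^io'_{j'}$ are low. For the vectors $u_j$ and $G^iu'_{j'}$ we have $\Sigma=L/L'+L'/L$ and
$$\kappa=\lambda\lambda'(\overline{\zeta_i}-1)+\lambda\mu'(2X_{i-1}-1)+\mu\lambda'(2X_{-i}-1)+\mu\mu'(\zeta_{i-1}-1).$$
The reflection $J_0$ replaces $i$ by $1-i$, so we may assume $i\not\equiv1,2$. We will contradict Lemma 4.1 (1).

*First let $i\not\equiv0$.* Then $X_{i-1},X_{-i}\ge1$ and $\operatorname{Re}\zeta_{i-1}\ge\operatorname{Re}\zeta_2\ge4r_1^2h\succ1.65$. If $\operatorname{Re}\zeta_i\ge1$, then
$$R>\lambda\mu'+\mu\lambda'\ge L'\min(\lambda,\mu)\ge\cos\delta'/\cos\delta\ge1 .$$
Otherwise $i\equiv-1$ and $n_1\ge7$. Then $L,L'\succ1.8$ and $1-h\prec\frac15+\frac13$, so
$$R\ge\lambda\big(\mu'-\tfrac15\lambda'\big)+\lambda'\big(\mu-\tfrac13\lambda\big)+0.65\mu\mu' .$$
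If $j'\ge3$, then $\mu'\ge1$ and $\lambda'\le2\mu'$, so $R\ge0.6L>1$. The case $j\ge3$ is symmetric.

If $j=j'=2$, then $R\ge0.4L\mu'+0.25\mu\mu'\succ0.42$ and $\Sigma\prec2.02$. So $(1-R)(R+\Sigma)<1.42$. On the other hand, $\lambda,\lambda'\succ1.246$ and $\mu,\mu'\prec0.555$. By (2.3.2),
$$|\operatorname{Im}\kappa|=|\operatorname{Im}\zeta_1|\,(\lambda\lambda'-2c\mu\mu')\succ1.38 .$$
In each case 4.1 (1) holds.

*Now let $i\equiv0$.* The two polygons share $o_1$, and $F(o_1)\ge F(o)$. Put $j_*:=m+1-j$ and $j'_*:=m'+1-j'$. Since $I_3$ swaps $o$ with $o_1$ and $o_j$ with $o_{j_*}$, the points $o_{j_*}$ and $o'_{j'_*}$ are low at $I_3z$.

If $j=2$, then $o_{j_*}=J_0o_1$ and $3\le j'_*\le m'-1$. This contradicts Lemma 4.5 or Lemma 4.3. The same holds if $j'=2$. So $j,j_*\in[3,m-2]$ and $j',j'_*\in[3,m'-2]$, and in particular $m,m'\ge5$.

Exchanging the starred and unstarred pairs if necessary, assume that
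$$U:=\mu_j\mu'_{j'}\ge\mu_{j_*}\mu'_{j'_*}.$$
All four factors are at least $1$, and $L_j=2\mu_{j_*}\cos\delta$. So $L/L'$ lies between $1/(\beta U)$ and $\beta U$, where $\beta:=1/\cos\delta$. Now $|\operatorname{Im}\kappa|=U|\operatorname{Im}\zeta_1|$ and $(1-R)(R+\Sigma)\le(1+\Sigma)^2/4$. It therefore suffices to show that
$$\frac1U+\beta+\frac1{\beta U^2}<2|\operatorname{Im}\zeta_1| .$$

For $n_1\le7$, use $U\ge1$ and $\beta\le1/\cos\frac\pi5$. The left side is $\prec3.05$, and by Lemma 2.3.3 the right side is $\succ3.12$.

For $n_1=8,9$, one of $j,j_*$ and one of $j',j'_*$ is at least $4$. By (2.4.1), $U\succ1.306$, and $\beta\prec1.083$. The left side is $\prec2.4$ and the right side is $\succ2.57$. ∎
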